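# Power-law relaxation of the ordered 3D Heisenberg model in the Swendsen-Wang and Wolff algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonomura and Tomita found numerically that the critical 3D Heisenberg model orders stretched-exponentially in the Swendsen-Wang algorithm, so that it equilibrates in a time polylogarithmic in the linear size $L$. They later extended this picture to both sides of the transition. In the present study we prove that such fast relaxation fails as a general property of the algorithm throughout the ordered phase. At every temperature with long-range order, however close to $T_{\rm c}$, the relaxation time is at least $L^{1/2-o(1)}$ in the Swendsen-Wang algorithm and at least $L^{1-o(1)}$ in the Wolff algorithm. The bounds hold for spins with any number $n\ge2$ of components, and the slow variable is the longest spin wave. The critical temperature itself is not covered.

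## I. Introduction

The Swendsen-Wang (SW) algorithm [1] updates whole clusters of spins at once. Wolff [2] carried it over to vector spins by reflecting the component along a random axis, and introduced a single-cluster variant. The efficiency of these algorithms is measured by the exponent $z$ in the relaxation time $\tau\sim L^z$. For vector spins the embedding is thought to update spin waves efficiently [3], and numerical evidence has long pointed to $z\simeq0$ [4].

Rigorous lower bounds mostly concern discrete spins. The Li-Sokal inequality [5] gives $z\ge\alpha/\nu$ in Potts models, and the critical Ising model on the complete graph of $N$ sites needs of order $N^{1/4}$ SW steps [6]. A bound of the Li-Sokal type says nothing about the 3D Heisenberg model, whose specific heat is finite.

Nonomura [7] observed stretched-exponential critical relaxation in the 2D Ising model. Nonomura and Tomita [8] then found, for the 3D Heisenberg model at $T_{\rm c}=1.442987(2)J/k_{\rm B}$, that SW ordering follows $\langle|m(t)|\rangle\sim L^{-3/2}\exp[(t/\tau_m)^\sigma]$ with $\sigma=0.47(1)$. Their scaling form implies equilibration within a time of order $(\log L)^{1/\sigma}$. A phenomenological derivation for Ising models followed [9], and Ref. [10] extended the scaling to off-critical temperatures and reported exponential relaxation of the magnetization below $T_{\rm c}$. In the present article we study the same model and algorithm analytically, and show that the relaxation time grows as a power of $L$ in the whole ordered phase.

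Section II defines the dynamics. Section III states the results, derives two properties of the statistical weight of a cluster, and uses them to bound first the cluster sizes and then the relaxation times. Section IV compares the results with earlier work and states their limitations, and Section V is a summary. Auxiliary estimates are proved in the Appendices.

## II. Formulation

We treat the ferromagnet
$$\mathcal H=-J\sum_{\langle xy\rangle}S_x\cdot S_y\tag{1}$$
with unit spins $S_x\in\mathbb R^n$, $n\ge2$, on the periodic cubic lattice with $N=L^3$ sites and $L$ even. The Heisenberg model is $n=3$. Distances are taken in the maximum norm. Let $\pi$ be the Gibbs measure at $\beta=J/k_{\rm B}T$, and let $m=N^{-1}\sum_xS_x$. Our only assumption on the temperature is long-range order,
$$\pi(|m|^2)\ge m_0^2>0,\tag{2}$$
with $m_0$ independent of $L$. This condition defines the ordered phase. It is proved for $\beta>0.2528\,n$ and large $L$ [11], which for $n=3$ includes all $T<1.318J/k_{\rm B}$.

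In each step a unit vector $r$ is chosen uniformly. We write $S_x^r=S_x\cdot r$, $w_x=|S_x^r|$ and $S_x^\perp=\Pi S_x$, where $\Pi$ projects onto the plane orthogonal to $r$. Each bond is opened with probability $1-\exp[-2\beta\max(0,S_x^rS_y^r)]$. The SW algorithm reverses the $r$-components of each cluster independently with probability $1/2$. The Wolff algorithm reverses those of the cluster of a uniformly chosen site.

For fixed $r$, let $\mathbb E$ denote the joint equilibrium average over spins and bonds. Let $\mathcal F$ be the information carried by the bonds and all $w_x$ and $S_x^\perp$. A cluster $A$ has a sign $\epsilon_A$ and a mass
$$q_A=N^{-1}\sum_{x\in A}w_x,\qquad\text{so that}\quad m^r=\sum_A\epsilon_Aq_A .$$
Given $\mathcal F$, the signs are independent and fair. Both chains are reversible, with Dirichlet forms
$$\mathcal E_{\rm SW}(f)=\int\!dr\,\mathbb E\,{\rm Var}(f|\mathcal F),\qquad
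\mathcal E_{\rm W}(f)=\frac12\int\!dr\,\mathbb E\sum_A\frac{|A|}N(f-f^A)^2,\tag{3}$$
where $f^A$ is $f$ evaluated after reflecting $A$. The relaxation time is the inverse spectral gap, $\tau=\sup_f{\rm Var}_\pi(f)/\mathcal E(f)$. A Wolff step reflects on average at least $N\,\mathbb E\sum_Aq_A^2\ge Nm_0^2/n$ spins, so steps and sweeps differ only by a constant factor.

A weak field serves as a tool in the proofs, although the dynamics is always at zero field. For $h\in\mathbb R^n$, let $\mathbb P_h$ and $\mathbb E_h$ refer to the joint measure weighted by $e^{h\cdot m}/Z(|h|)$, where $Z(|h|)=\pi(e^{h\cdot m})$. We write $h=ar+bu$ with $u$ a unit vector orthogonal to $r$. Since $r$ and $-r$ give the same clusters, we may take $a,b\ge0$. Under $\mathbb P_h$ the signs are still independent given $\mathcal F$, with means $\tanh(aq_A)$.

## III. Analytical results

### A. Overview of calculations

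The normalized amplitude of the longest spin wave is
$$X=L^{-5/2}\Big|\sum_x\cos(2\pi x_1/L)\,S_x\Big|.$$

**Theorem 1.** Fix $n\ge2$, $\beta>0$ and $m_0>0$. Let $z<1/2$ for the SW algorithm, or $z<1$ for the Wolff algorithm. There are constants $L_0$ and $X_0$ such that the following holds for every even $L\ge L_0$ satisfying Eq. (2).

(a) The relaxation time satisfies $\tau\ge L^z$.

(b) In equilibrium, $\pi(X>X_0)\le1/8$. However, there is an initial distribution, with density at most $e^L$ relative to $\pi$, from which
$${\rm Prob}\,[X(t)>X_0]\ge1-tL^{-z}\qquad\text{for all }t.$$

By (b), the deviation from equilibrium is still at least $3/8$ at times up to $L^z/2$. This excludes any decay law $L^{C}\exp[-(t/t_0)^\sigma]$ with fixed $C$, $t_0$ and $\sigma>0$ for this relaxation process.

The heuristic reason is as follows. On a scale $R$, spin waves tilt the local magnetization by an angle of order $R^{-1/2}$. If $m$ makes an angle $\theta\gg L^{-1/2}$ with the reflection plane, one cluster carries all the long waves, and reflecting it is merely a global symmetry. Only a fraction $L^{-1/2}$ of the axes is therefore useful. For those axes the large clusters have a volume fraction of order $L^{-1/2}$, so the Wolff algorithm loses this factor a second time.

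The next theorem makes this picture rigorous. Fix $0<\delta\le1/20$ and set
$$\lambda=L^{1-3\delta},\qquad s_0=L^{-1/2+3\delta},\qquad R_s=s^{-2}L^{4\delta}.\tag{4}$$

**Theorem 2.** Assume Eq. (2). Let $h=\lambda(r\sin\theta+u\cos\theta)$ with $0\le\theta\le\pi/2$ and $s=\sin\theta\ge s_0$. For large $L$, with $\mathbb P_h$-probability at least $1-\exp(-L^{\delta/2})$, at most one cluster has diameter $R_s$ or more.

From now on $L$ is large, and $c,C$ are positive constants depending only on $n,\beta,m_0,\delta$. We put
$$\kappa=m_0/8,\qquad M=32/\kappa,\qquad\eta=M^{-7}/6.\tag{5}$$

We first record the behavior of the uniform mode. Equation (2) gives $\pi(|m|\ge m_0/2)\ge3m_0^2/4$, so rotational invariance gives $Z(t)\ge c\,e^{m_0t/4}$. Since $\log Z$ is convex and vanishes at $0$, we have $\kappa\le(\log Z)'(t)$ for large $t$. We also have $0\le(\log Z)'\le1$ for all $t\ge0$.

Let $|h|=\lambda$, and let $e$ be a unit vector with $h\cdot e=\lambda s\ge0$. From $\mathbb E_he^{t\,m\cdot e}=Z(|h+te|)/Z(\lambda)$ we obtain
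$$\mathbb E_he^{t\,m\cdot e}\le e^{s|t|+t^2/2\lambda},\qquad
\mathbb P_h(m\cdot e\le\kappa s/4)\le e^{-\kappa\lambda s^2/4}.\tag{6}$$
The second bound is Markov's inequality at $t=-\lambda s/2$, where $\lambda/2\le|h+te|\le\lambda-3\lambda s^2/8$.

The other modes are controlled by Gaussian domination [11]. This states that, in any uniform field and for any $g_x\in\mathbb R^n$ with zero sum,
$$\mathbb E_h\exp\sum_x g_x\cdot S_x\le\exp\Big[\frac1{2\beta}\sum_{x,y}G(x-y)\,g_x\cdot g_y\Big],$$
where $G$ is the inverse of the lattice operator $-\Delta$ on functions with zero sum. Since $|G(x)|\le C/(1+|x|)$, subtracting the mean of an arbitrary $g$ gives
$$\mathbb E_h\exp\sum_xg_x\cdot(S_x-m)\le\exp\Big[C\sum_{x,y}\frac{|g_x||g_y|}{1+|x-y|}\Big].\tag{7}$$
Two consequences are proved in Appendix A. We write $\bar S_B$ for the mean spin in a cube $B$.

**Lemma 1.** Let $B$ be a cube of side $R\le L/2$, and let $Q_B=\sum_{A\subset B}q_A^2$, summed over the clusters contained in $B$. For $t\ge a$,
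$$\mathbb E_h\cosh\big(t\sqrt{Q_B}\big)\le\exp(Ct^2R^5/N^2).$$

**Lemma 2.** There is an integer $\ell$, independent of $L$, with the following property. For every sufficiently large $R\le L$ there are an integer $K\ge R^{1-\delta}$ and a collection of families, each made of $K$ disjoint cubes of side $\ell$, such that:

(i) Every connected set of diameter at least $R$ meets all the cubes of some family.

(ii) Call a configuration *irregular* if $K^{-1}\sum_B|\bar S_B-m|>\eta$ for some family. Then $\mathbb P_h({\rm irregular})\le Ne^{-K}$ for every $h$.

### B. Evaluation of the weight of a cluster from rotational symmetry

Fix a connected set $A$ of sites, and let $\mathbf 1_A$ indicate that it is a cluster. Let $\tilde m=m-\epsilon_Aq_Ar$ be the magnetization without the $r$-component of $A$. We define
$$\nu_A(F)=\mathbb E[\mathbf 1_AFe^{h\cdot\tilde m}],\qquad Y_A(a,b)=\nu_A(1),\qquad\langle F\rangle_A=\nu_A(F)/Y_A.$$
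The sign $\epsilon_A$ is fair under $\nu_A$. Hence, for $F$ not depending on it,
$$Z(|h|)\,\mathbb E_h[\mathbf 1_AF]=\nu_A(F\cosh aq_A).\tag{8}$$

Summing over the bonds and over $\epsilon_A$ shows that the density of $\nu_A$ is proportional to
$$W_A(w)\exp\Big[\beta\!\!\sum_{\langle xy\rangle\cap A=\emptyset}\!\!S_x\cdot S_y+\beta\!\!\sum_{\langle xy\rangle\cap A\ne\emptyset}\!\!S_x^\perp\cdot S_y^\perp-\beta{\sum}'w_vw_z+h\cdot\tilde m\Big].\tag{9}$$
Here $\sum'$ runs over the bonds with $v\in A$ and $z\notin A$. The prefactor is
$$W_A(w)=\sum_\omega\prod_e e^{-J_e}(e^{2J_e}-1)^{\omega_e},\qquad J_{xy}=\beta w_xw_y,$$
where $e$ runs over the bonds inside $A$, and $\omega$ over the bond configurations that connect $A$.

**Lemma 3.** There are coefficients $y_{jk}\ge0$ such that, for all $a$ and $b$,
$$Y_A(a,b)=\sum_{j,k\ge0}y_{jk}\,(a^2+b^2)^j\,b^{2k}.$$

*Proof.* Fix $w_v$ for $v\in A$. The direction of each $S_v^\perp$ is then integrated uniformly over the unit sphere of the reflection plane.

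For $\gamma\ge0$, the function $e^{-\gamma\sqrt{1-t}}$ has nonnegative Taylor coefficients, because $1-\sqrt{1-t}$ does. Its series converges uniformly on $[0,1]$. Apply this with $\gamma=\beta w_v$ and $t=S_z\cdot\Pi S_z$, and expand the other exponentials in Eq. (9). We obtain an absolutely convergent series, with nonnegative coefficients independent of $h$, of products of the factors $S_x\cdot S_y$, $S_x\cdot\Pi S_y$, $h\cdot S_x$ and $h\cdot\Pi S_x$.

The spherical average of a product of spin components is a nonnegative constant times the sum over all pairings of their indices. A pair contributes the identity matrix at a site outside $A$, and $\Pi$ at a site of $A$. Each term thus factorizes into closed loops and open chains. A loop gives $n$ or $n-1$. A chain gives $h\cdot h=a^2+b^2$ or $h\cdot\Pi h=b^2$. Integrating over the $w_v$ completes the proof. ∎

We use three consequences of Lemma 3.

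- **(P1)** At fixed $|h|$, $\log Y_A$ is convex and nonincreasing in $\rho=-\log\cos^2\theta$.
- **(P2)** At fixed $b>0$, $\log Y_A$ is convex and nondecreasing in $\zeta=\log(1+a^2/b^2)$.
- **(P3)** For $a,b>0$, $\ \langle(\tilde m^r)^2\rangle_A\le a^{-1}+(a/b)\langle m^u\tilde m^r\rangle_A$.

The first two hold because a positive sum of exponentials is log-convex. The third follows from $\partial_a^2Y\le a^{-1}\partial_aY+(a/b)\,\partial_a\partial_bY$, which holds for each term of the series.

Next we bound the torque that the field exerts at fixed $A$,
$$\Phi_A=-\partial_\theta\log Y_A=\langle a\,m^u-b\,\tilde m^r\rangle_A .$$

**Lemma 4.** Let $A$ have diameter at least $R$, let $K$ be as in Lemma 2, and let $|h|\le N$. Let $I_A$ indicate that the configuration is irregular either before or after reflecting $A$. Then
$$\Phi_A\ge cK\big[\langle m^u\tilde m^r\rangle_A-2\eta-2\langle I_A\rangle_A\big].\tag{10}$$

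*Proof.* Take an orthonormal basis containing $r$ and $u$, and condition on the absolute values of all spin components. By Eq. (9), the signs of the different components form independent ferromagnetic Ising models in nonnegative fields. We denote by $\epsilon_x$ the signs of the $r$-components outside $A$, and by $\epsilon'_x$ the signs of the $u$-components on the whole lattice. Their conditional means are nonnegative by the Griffiths inequalities [12].

*Step 1: a Ward identity.* Rotate all spins outside $A$ by a common angle in the $(u,r)$ plane. The integral of Eq. (9) does not change. The derivative at zero angle gives
$$\Big\langle\frac aN\sum_{z\notin A}S_z^u-b\,\tilde m^r\Big\rangle_A=\beta{\sum}'\big\langle S_v^uS_z^r+w_v\epsilon_zS_z^u\big\rangle_A.$$
Dropping nonnegative terms, we get
$$\Phi_A\ge\beta{\sum}'\langle S_v^uS_z^r\rangle_A,\tag{11}$$
and every summand here is nonnegative.

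*Step 2: a local comparison.* Let $B$ be a cube of side $\ell$ that meets $A$, and let $x\in B\setminus A$ and $y\in B$. A path in $B\setminus A$ joins $x$ to a neighbor $z$ of some site $v\in A\cap B$. We claim that
$$\langle S_y^uS_x^r\rangle_A\le C\langle S_v^uS_z^r\rangle_A.\tag{12}$$

Fix the absolute values outside $B$, and denote those inside $B$ by $\xi$. Let $U_{yx}(\xi)$ be the sum over all signs of $\epsilon'_y\epsilon_x$ times the density (9). Call $\xi'$ *central* if all its entries are at least $1/(2\sqrt n)$. The central values have measure at least $c$.

Replacing any $\xi$ by a central $\xi'$ changes $O(\ell^3)$ couplings and fields. Each new value is at least $1/(4n)$ times the old one, and all are bounded. By the high-temperature expansion, $U_{yx}$ is a product of factors $\cosh J$ and $e^{-J}$ times a polynomial in the variables $\tanh J$ and $e^{2J}-1$. This polynomial has nonnegative coefficients and degree at most one in each variable. Hence $U_{yx}(\xi)\le C\,U_{yx}(\xi')$.

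At $\xi'$, all the Ising couplings inside $B$ are at least $\beta/(4n)$. The second Griffiths inequality then gives $\langle\epsilon_z\rangle\ge\langle\epsilon_z\epsilon_x\rangle\langle\epsilon_x\rangle\ge c\langle\epsilon_x\rangle$, and likewise $\langle\epsilon'_v\rangle\ge c\langle\epsilon'_y\rangle$. Thus $U_{yx}(\xi)\le C\,U_{vz}(\xi')$. Since $|S_v^uS_z^r|\ge1/(4n)$ at $\xi'$, integration over $\xi$, central $\xi'$ and the outside values proves Eq. (12).

*Step 3: summation.* Choose a family all of whose cubes meet $A$, and put $\tilde S_B^r=\ell^{-3}\sum_{x\in B\setminus A}S_x^r$. Equations (11) and (12) give
$$\Phi_A\ge c\sum_B\langle\bar S_B^u\tilde S_B^r\rangle_A.$$
The difference $\tilde S_B^r-\tilde m^r$ is the mean of $\bar S_B^r-m^r$ over the two signs of $A$. Therefore $K^{-1}\sum_B\bar S_B^u\tilde S_B^r$ is at least $m^u\tilde m^r-2\eta$ when $I_A=0$. It is always at least $m^u\tilde m^r-2$. This proves Eq. (10). ∎

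Lemma 4 is useful only at angles of order one, because of the error term $2\eta$. The convexity properties (P1) and (P2) carry the information down to small angles.

### C. Exclusion of clusters of intermediate size

We take $|h|=\lambda$ and write $Z=Z(\lambda)$ and $Y_A(\theta)$. Let $L^{4\delta}\le R\le L^{1-\delta}$. In this subsection, sums run over the connected sets $A$ with diameter in $[R,2R]$.

Each such set lies in a cube of side at most $5R$, so $q_A\le\bar q=125(R/L)^3$. Put $K_0=R^{1-3\delta}$. Uniformly in $R$,
$$\bar q=o(1),\qquad\log N+\lambda\bar q=o(K_0),\qquad K_0=o(\min\{K,\lambda\}).\tag{13}$$
A configuration has at most $N$ clusters, so Eq. (8) gives $\sum_AY_A(0)\le NZ$.

Consider first $\theta=\pi/4$. Let $D_A$ indicate that $I_A=1$, or $m^u\le\kappa/8$, or $m^r\le\kappa/8$. We use $e^{h\cdot\tilde m}\le e^{h\cdot m+\lambda\bar q}$ and the symmetry of $\nu_A$ under reflection of $A$. Together with Eq. (6) and Lemma 2, they give
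$$\sum_A\nu_A(D_A)\le NZe^{\lambda\bar q}\big(2Ne^{-K}+2e^{-\kappa\lambda/8}\big).\tag{14}$$
We distinguish two cases for $A$.

- If $\langle D_A\rangle_A>\eta$, then $Y_A(\pi/4)\le\nu_A(D_A)/\eta$.
- If $\langle D_A\rangle_A\le\eta$, we use that $m^u\tilde m^r\ge\kappa^2/128$ when $D_A=0$. The bracket in Eq. (10) is then at least $\kappa^2/128-6\eta\ge\eta$. Thus $\partial_\rho\log Y_A=-\Phi_A/2\le-cK$ at $\rho=\log2$. By (P1) the same bound holds on $[0,\log2]$, and $Y_A(\pi/4)\le e^{-cK}Y_A(0)$.

Adding the two cases and using Eqs. (13) and (14), we find $\sum_AY_A(\pi/4)\le Ze^{-K_0}$.

For $\theta\le\pi/4$, (P1) gives $Y_A(\theta)\le Y_A(0)^{1-\gamma}Y_A(\pi/4)^\gamma$ with $\gamma=\rho/\log2\ge s^2$. We sum this by Hölder's inequality. For $\theta\ge\pi/4$ we use monotonicity instead. In both cases
$$\sum_AY_A(\theta)\le NZe^{-s^2K_0}.\tag{15}$$

It remains to restore the factor $\cosh aq_A$ in Eq. (8). Apply Lemma 1 with $t=a$ to a cube centered at each site. This gives
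$$Z^{-1}\sum_A\nu_A(\cosh^2aq_A)=\mathbb E_h\sum_A\mathbf 1_A\cosh aq_A\le N\exp(Ca^2R^5/N^2).$$
Here $a^2R^5/N^2\le s^2K_0L^{-3\delta}$. The Cauchy-Schwarz inequality and Eq. (15) now give
$$\mathbb P_h(\text{some cluster has diameter in }[R,2R])\le Ne^{-s^2K_0/3}.$$
For $R\ge R_s$ we have $s^2K_0\ge L^\delta$. Summing over dyadic values of $R$ yields
$$\mathbb P_h(\text{some cluster has diameter in }[R_s,L^{1-\delta}])\le e^{-L^\delta/4}.\tag{16}$$

### D. Uniqueness of the large cluster

Call a connected set *large* if its diameter is at least $L^{1-\delta}$. At this scale $K\ge L^{1-2\delta}$, so $\lambda=o(K)$.

Consider the auxiliary field $(a,b)=(M\lambda,\lambda)$. Call a large set $A$ *good* if $\langle I_A\rangle_A\le\eta$ in this field.

By its definition, the torque is at most $(M+1)\lambda=o(K)$. For good $A$, Lemma 4 therefore forces $\langle m^u\tilde m^r\rangle_A\le5\eta$. Then (P3) gives $\langle(\tilde m^r)^2\rangle_A\le6M\eta=M^{-6}$, and so
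$$\partial_\zeta\log Y_A=\frac{a^2+b^2}{2a}\langle\tilde m^r\rangle_A\le\frac\lambda{M^2}.$$
By (P2) this bound persists at all smaller $a$. Since $Y_A$ is even in $a$,
$$Y_A(t,\lambda)\le Y_A(0,\lambda)\exp\frac{t^2}{M^2\lambda}\qquad(|t|\le M\lambda).\tag{17}$$

We now use the field $\lambda u$, which lies in the reflection plane. There $Y_A(t,\lambda)=Z(\lambda)\,\mathbb E_{\lambda u}[\mathbf 1_Ae^{t\tilde m^r}]$. Markov's inequality with $t=\pm M\lambda s$ gives, for good $A$,
$$\mathbb P_{\lambda u}\big(|\tilde m^r|\ge\kappa s/8\ \big|\ A\text{ is a cluster}\big)\le2e^{-3\lambda s^2}.$$

If $A$ is large but not good, (P2) gives $Y_A(0,\lambda)\le Y_A(M\lambda,\lambda)\le\nu_A(I_A)/\eta$. By Lemma 2 at zero field, the sum of these weights is at most $2\eta^{-1}N^2e^{(M+1)\lambda-K}\le e^{-K/2}$.

Let $\mathcal V$ be the event that some large cluster has $|\tilde m^r|\ge\kappa s/8$. Since $Z(\lambda)\ge1$, we have shown that
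$$\mathbb P_{\lambda u}(\mathcal V)\le3Ne^{-3\lambda s^2}.\tag{18}$$

Let $\mathcal U$ be the event that there are at least two large clusters and $|m^r|\ge\kappa s/4$. Condition on $\mathcal F$, and pick two large clusters $A_1$ and $A_2$ if they exist.

- If $q_{A_2}<\kappa s/8$, then $\mathcal U$ implies $\mathcal V$ through $A_2$.
- If $q_{A_2}\ge\kappa s/8$, then at least one of the two equally likely signs of $A_2$ produces $\mathcal V$ through $A_1$, whatever the other signs are.

Hence $\mathbb P_{\lambda u}(\mathcal U)\le2\,\mathbb P_{\lambda u}(\mathcal V)$.

Finally we return to the field $h$ of Theorem 2. Since $|2h-\lambda u|^2=\lambda^2(5-4\cos\theta)\le\lambda^2(1+4s^2)$, the Cauchy-Schwarz inequality gives
$$\mathbb P_h(\mathcal U)^2\le\frac{Z(|2h-\lambda u|)}{Z(\lambda)}\,\mathbb P_{\lambda u}(\mathcal U)\le e^{2\lambda s^2}\,\mathbb P_{\lambda u}(\mathcal U)\le6Ne^{-\lambda s^2}.$$
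By Eq. (6), two large clusters thus occur with $\mathbb P_h$-probability at most $\sqrt{6N}\,e^{-\lambda s^2/2}+e^{-\kappa\lambda s^2/4}$. As $\lambda s^2\ge L^{3\delta}$, this bound and Eq. (16) prove Theorem 2. ∎

### E. Evaluation of the relaxation times from the longest spin wave

By Eq. (7) we can fix $X_0$ such that $\mathbb P_h(X>X_0)\le1/8$ for all $h$. Our trial function is
$$\Psi=\phi\,\Big[\frac1{Z(\lambda)}\int\!de\;e^{\lambda e\cdot m}\Big]^{1/2},\qquad\phi=\min\{1,\max(0,X-X_0)\},\tag{19}$$
where $de$ is the uniform probability measure on unit vectors. It is invariant under global rotations and reflections. The square root lets us use Theorem 2 while the dynamics stays at zero field.

*Lower bound on the variance.* Let $h=\lambda u$ and $c_x=\cos(2\pi x_1/L)$. Define
$$\mathcal G=\Big\{X\le X_0,\ \sum_xc_x^2S_x^u\ge\kappa N/16\Big\}.$$
Since $2c_x^2=1+\cos(4\pi x_1/L)$, Eqs. (6) and (7) give $\mathbb P_h(\mathcal G)\ge1/2$.

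Let $S^\pm$ be obtained by rotating each $S_x$ in the $(u,r)$ plane by the angle $\pm\alpha c_x$, where $\alpha=DL^{-1/2}$ and $D$ is a constant. On $\mathcal G$,
$$X(S^\pm)\ge D\kappa/16-X_0-O(D^2L^{-1/2}).$$
We fix $D$ so that this is at least $X_0+1$.

The logarithm $H$ of the Boltzmann weight in the field $h$ satisfies
$$H(S^+)+H(S^-)-2H(S)\ge-(4\pi^2\beta L+\lambda)\alpha^2\ge-C.$$
The rotations preserve the product measure on spins. By convexity of the exponential, the two images of $\mathcal G$ have probabilities that sum to at least $c$. Hence $\mathbb P_h(\phi=1)\ge c$. Since $\pi(\Psi\ne0)\le1/8$, we conclude that
$${\rm Var}_\pi(\Psi)\ge\tfrac78\,\pi(\Psi^2)=\tfrac78\int\!de\,\mathbb E_{\lambda e}\phi^2\ge c.\tag{20}$$

*Upper bound on the Dirichlet forms.* Let $A_*$ be a cluster of maximal diameter, with ties broken by a fixed rule. Put
$$Q=\sum_{A\ne A_*}q_A^2,\qquad V=\max_A\frac{|A|}N,\qquad\Gamma=\sum_{A\ne A_*}\mathbb E[(\Psi-\Psi^A)^2|\mathcal F].$$
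Reversing all signs leaves $\Psi$ unchanged, so we may hold the sign of $A_*$ fixed. The Poincaré inequality for independent fair signs then gives ${\rm Var}(\Psi|\mathcal F)\le\Gamma/4$. It follows also that $\mathbb E[(\Psi-\Psi^{A_*})^2|\mathcal F]\le\Gamma$. By Eq. (3),
$$\mathcal E_{\rm SW}(\Psi)\le\frac14\int\!dr\,\mathbb E\,\Gamma,\qquad\mathcal E_{\rm W}(\Psi)\le\int\!dr\,\mathbb E[V\Gamma].$$

Reflecting $A$ changes $\phi$ by at most $2L^{1/2}q_A$. For $h=\lambda e$, it changes $h\cdot m/2$ by at most $aq_A$, where $a=\lambda s$ and $s=|e\cdot r|$. The triangle inequality in $L^2(de)$ therefore gives
$$(\Psi-\Psi^A)^2\le\frac{8q_A^2}{Z(\lambda)}\int\!de\,(L+a^2)\big(e^{h\cdot m}+e^{h\cdot m^A}\big).$$
The two exponentials have the same average given $\mathcal F$. The resulting field averages depend on $e$ and $r$ only through $s$, so
$$\mathcal E_{\rm SW}(\Psi)\le4\int\!de\,(L+a^2)\,\mathbb E_hQ,\qquad
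\mathcal E_{\rm W}(\Psi)\le16\int\!de\,(L+a^2)\,\mathbb E_h[VQ].\tag{21}$$

Let $\bar s=\max(s,s_0)$. We claim that
$$(L+a^2)\,\mathbb E_hQ\le CL^{12\delta-1}\,\bar s^{-2}.\tag{22}$$

For $s\le s_0$ we have $a^2\le L$. The signs have nonnegative means, so $\mathbb E_hQ\le\mathbb E_h(m^r)^2$. Equation (6) with $t=\pm1/s_0$ bounds the latter by $Cs_0^2$. The left side of Eq. (22) is then at most $CL^{6\delta}$, as claimed.

For $s\ge s_0$ we use Theorem 2. Outside its exceptional event, every cluster other than $A_*$ lies in one of $O(N/R_s^3)$ fixed cubes of side $3\lceil R_s\rceil$. Since $aR_s^{5/2}/N=s^{-4}L^{7\delta-2}\le1$, Lemma 1 applies with $t=NR_s^{-5/2}$. It gives $\mathbb E_hQ_B\le CR_s^5/N^2$ for each cube. As $Q\le1$ always,
$$\mathbb E_hQ\le CR_s^2/N+e^{-L^{\delta/2}}\le Cs^{-4}L^{8\delta-3}.$$
Together with $L+a^2\le2L^2s^2$, this proves Eq. (22).

Appendix B shows that $V\le C\bar s$, except with $\mathbb P_h$-probability at most $e^{-L^\delta}$. The distribution of $s$ under $de$ has a bounded density on $[0,1/2]$. Thus $\int de\,\bar s^{-2}\le C/s_0$ and $\int de\,\bar s^{-1}\le C\log L$. Equations (21) and (22) give
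$$\mathcal E_{\rm SW}(\Psi)\le CL^{-1/2+9\delta},\qquad\mathcal E_{\rm W}(\Psi)\le CL^{-1+12\delta}\log L.\tag{23}$$
Since $\delta$ can be arbitrarily small, Eqs. (20) and (23) prove Theorem 1(a).

*Nonequilibrium relaxation.* Start the chain from the density $\Psi^2/\pi(\Psi^2)$, which is at most $Ce^\lambda\le e^L$. This is a state prepared in a weak field, with its longest spin wave excited. Put $\gamma=\mathcal E(\Psi)/\pi(\Psi^2)$.

The inequality $1-x^t\le t(1-x)$ holds on $[-1,1]$. Applying it to the spectrum of the chain, and then using the Cauchy-Schwarz inequality, we get
$$(1-t\gamma)\,\pi(\Psi^2)\le\big\langle\Psi(S(0))\,\Psi(S(t))\big\rangle_{\rm eq}\le\pi(\Psi^2)\;{\rm Prob}\,[X(t)>X_0]^{1/2}.$$
Here the middle average is stationary, and the probability refers to the chosen initial state. That probability is therefore at least $1-2t\gamma$. For small $\delta$ we have $2\gamma\le L^{-z}$, which proves Theorem 1(b). ∎

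## IV. Discussion

Table I compares the present bounds with earlier results. We know of no previous rigorous power-law lower bound for these algorithms in a three-dimensional vector model.

**Table I.** Relaxation in cluster algorithms.

| Ref. | Model | Algorithm | Result | Method |
|---|---|---|---|---|
| present | 3D, $n\ge2$, ordered phase | SW | $\tau\ge L^{1/2-o(1)}$ | proof |
| present | 3D, $n\ge2$, ordered phase | Wolff | $\tau\ge L^{1-o(1)}$ | proof |
| [8] | 3D Heisenberg, $T=T_{\rm c}$ | SW | stretched-exponential ordering | simulation |
| [10] | 3D Heisenberg, $T<T_{\rm c}$ | SW | exponential decay of the magnetization | simulation |
| [5] | Potts, $T=T_{\rm c}$ | SW | $z\ge\alpha/\nu$ | proof |
| [6] | mean-field Ising, $T=T_{\rm c}$ | SW | mixing time of order $N^{1/4}$ | proof |

The percolation of Wolff clusters was linked to magnetic order for $n=2,3$ by Chayes and by Campbell and Chayes [13]. The length $\theta^{-2}$ in Theorem 2 has a known counterpart for level sets of the Gaussian free field on metric graphs [14,15]. There the weight of a bounded cluster at level $\theta$ carries the exact factor $\exp[-\theta^2\,{\rm capacity}/2]$. That formula motivated Lemmas 3 and 4, which replace it in the interacting model.

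The tools behind the lemmas are also borrowed. The pairing expansion is of the kind underlying path representations of spin systems [16]. Local Ward identities go back to Aizenman and Simon [17]. The trees in Appendix A adapt an argument of Ráth [18], and the two-sided rotation in Sec. III E is Pfister's [19]. The new step is to combine the torque bound at a fixed angle with convexity in the angle.

The results fall short of deciding the critical law of Ref. [8], and we state the limitations explicitly.

First, $T=T_{\rm c}$ is not treated. The constants are uniform for $\beta$ in compact subsets of $(0,\infty)$, so the bounds survive if $T$ approaches $T_{\rm c}$ from the ordered side slowly enough as $L$ grows. However, our $L_0$ diverges as $m_0\to0$.

Second, the initial state in Theorem 1(b) is neither perfectly ordered nor perfectly disordered, and the observable is $X$ rather than $|m|$. The fits of Refs. [8,10] are therefore not refuted as descriptions of their data. What is proved is that fast decay of $|m|$ below $T_{\rm c}$ cannot represent the relaxation of the system as a whole.

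Third, only lower bounds are proved. The heuristic argument of Sec. III A suggests that the exponents $1/2$ and $1$ are exact. The sizes required by our proof are far beyond those of simulations, and measuring the autocorrelation of $X$ would show where the power laws set in.

## V. Summary

The SW and Wolff dynamics of the 3D Heisenberg model, and of all models with $n\ge2$ components, have been analyzed under the sole assumption of long-range order. In a weak field at an angle $\theta\ge L^{-1/2+o(1)}$ to the reflection plane, all clusters but one have diameter at most $\theta^{-2}L^{o(1)}$ with high probability. Most updates therefore leave the amplitude of the longest spin wave almost unchanged. It follows that $z\ge1/2$ for the SW algorithm and $z\ge1$ for the Wolff algorithm throughout the ordered phase. An explicit nonequilibrium state persists for these power-law times.

## Appendix A: Consequences of Gaussian domination

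### 1. Proof of Lemma 1

Let $B'$ be a translate of $B$ disjoint from it, and put
$$\Delta=N^{-1}\Big(\sum_{x\in B}S_x^r-\sum_{x\in B'}S_x^r\Big).$$
Given $\mathcal F$, $\Delta$ is the sum of $\sum_{A\subset B}\epsilon_Aq_A$ and an independent remainder $\Delta'$. The product of the conditional means of $e^{2t\Delta'}$ and $e^{-2t\Delta'}$ is at least one. Since $t\ge a$,
$$\mathbb E_h[e^{2t\Delta}|\mathcal F]\;\mathbb E_h[e^{-2t\Delta}|\mathcal F]\ge\prod_{A\subset B}\Big(1+\frac{\sinh^22tq_A}{\cosh^2aq_A}\Big)\ge\prod_{A\subset B}\cosh^2tq_A.$$
The inequality of arithmetic and geometric means gives
$$\mathbb E_h[\cosh2t\Delta\,|\,\mathcal F]\ge\prod_{A\subset B}\cosh tq_A\ge\cosh\big(t\sqrt{Q_B}\big).$$
The last step holds because $\log\cosh\sqrt x$ is concave and vanishes at $0$. Finally, Eq. (7) bounds $\mathbb E_h\cosh2t\Delta$ by $\exp(Ct^2R^5/N^2)$. ∎

### 2. Proof of Lemma 2

In this proof the constants do not depend on $\ell$ or on the integer $p$. Choose $p\ge2$ with $\log p/\log(10p)>1-\delta$, and put $\ell_j=\ell(10p)^j$. A $j$-box is a cube of the standard partition of $\mathbb Z^3$ into cubes of side $\ell_j$. Let $k$ be maximal with $10\ell_k\le R$, and put $K=p^k$. Then $K\ge R^{1-\delta}$ for large $R$.

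A tree has as its root a $k$-box meeting $[0,L)^3$. Each $j$-box $B$ of the tree with $j\ge1$ has $p$ children. The $i$th child is a $(j-1)$-box containing a site at distance exactly $10i\ell_{j-1}$ from $B$. The $K$ leaves, projected onto the periodic lattice, form a family. There are at most $N(Cp)^{6K}$ families.

All descendants of a $j$-box lie within distance $2\ell_j$ of it. Two leaves whose last common ancestor is a $j$-box are therefore at least $4\ell_{j-1}$ apart. The whole tree fits in a cube of side $5\ell_k\le L/2$, so the projection preserves distances.

Say that a path *crosses* a $j$-box if it meets the box and reaches distance $\ell_j$ from it. A connected set of diameter at least $R$ contains a path whose lift to $\mathbb Z^3$ crosses a possible root. A path that crosses $B$ visits each distance $10i\ell_{j-1}$ from $B$, and so it crosses a suitable $i$th child for every $i$. Induction proves (i).

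For each leaf $B$ we have
$$\ell^{-6}\sum_{B'}\sum_{x\in B,\,y\in B'}\frac1{1+|x-y|}\le\frac C\ell+\sum_{j\ge1}\frac{p^j}{4\ell_{j-1}}\le\frac{Cp}\ell.$$
By Eq. (7) and Markov's inequality, for any vectors $\chi_B\in\{\pm1\}^n$,
$$\mathbb P_h\Big(\sum_B\chi_B\cdot(\bar S_B-m)>\eta K\Big)\le e^{-c\eta^2K\ell/p}.$$
The sum $\sum_B|\bar S_B-m|$ is at most the maximum of this linear form over the $2^{nK}$ choices of the $\chi_B$. Hence
$$\mathbb P_h({\rm irregular})\le N\big[2^n(Cp)^6e^{-c\eta^2\ell/p}\big]^K.$$
Choosing $\ell$ large proves (ii). ∎

## Appendix B: Size of the largest cluster

We bound the quantity $V$ needed for the Wolff algorithm, with $|h|=\lambda$ and $a=\lambda s\ge0$.

Given $\mathcal F$, the cluster of largest mass has a positive sign with probability at least $1/2$. Independently, the signed masses of the other clusters have a nonnegative sum with probability at least $1/2$. Equation (6) with $t=\lambda\bar s$ therefore gives
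$$\mathbb P_h\big(\max_Aq_A\ge2\bar s\big)\le4\,\mathbb P_h(m^r\ge2\bar s)\le4e^{-\lambda\bar s^2/2}.$$

Next, condition on the bonds, on the signs of all $S_y^r$, and on all spins except $S_x$. The density of $S_x$ on its hemisphere is proportional to a factor bounded above and below by constants, times
$$\prod_{y:\ \langle xy\rangle\ {\rm open}}\big(1-e^{-2\beta w_xw_y}\big).$$
This product is nondecreasing in $w_x$. Hence $w_x\ge1/2$ has conditional probability at least some constant $p_0>0$.

Given the bonds and signs, the number of sites of a cluster $A$ with $w_x\ge1/2$ thus dominates a binomial variable with parameters $|A|$ and $p_0$. By the Chernoff bound, $Nq_A\ge p_0|A|/4$ holds for all clusters with $|A|\ge L$, except with probability $Ne^{-p_0L/8}$.

Since $L/N\le\bar s$ and $\lambda\bar s^2\ge L^{3\delta}$, we conclude that $V\le C\bar s$ with probability at least $1-e^{-L^\delta}$. ∎

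## References

[1] R. H. Swendsen and J.-S. Wang, Phys. Rev. Lett. **58**, 86 (1987).

[2] U. Wolff, Phys. Rev. Lett. **62**, 361 (1989).

[3] S. Caracciolo, R. G. Edwards, A. Pelissetto, and A. D. Sokal, Nucl. Phys. B **403**, 475 (1993).

[4] U. Wolff, arXiv:hep-lat/9209005.

[5] X.-J. Li and A. D. Sokal, Phys. Rev. Lett. **63**, 827 (1989).

[6] Y. Long, A. Nachmias, W. Ning, and Y. Peres, Mem. Amer. Math. Soc. **232**, no. 1092 (2014).

[7] Y. Nonomura, J. Phys. Soc. Jpn. **83**, 113001 (2014).

[8] Y. Nonomura and Y. Tomita, Phys. Rev. E **93**, 012101 (2016); arXiv:1508.05218.

[9] Y. Tomita and Y. Nonomura, Phys. Rev. E **98**, 052110 (2018).

[10] Y. Nonomura and Y. Tomita, arXiv:2007.14356.

[11] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[12] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); D. G. Kelly and S. Sherman, J. Math. Phys. **9**, 466 (1968).

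[13] L. Chayes, Commun. Math. Phys. **197**, 623 (1998); M. Campbell and L. Chayes, J. Phys. A **31**, L255 (1998).

[14] T. Lupu, Ann. Probab. **44**, 2117 (2016); J. Ding and M. Wirth, arXiv:1807.11117.

[15] A. Drewitz, A. Prévost, and P.-F. Rodriguez, Invent. Math. **232**, 229 (2023).

[16] D. Brydges, J. Fröhlich, and T. Spencer, Commun. Math. Phys. **83**, 123 (1982); B. Lees and L. Taggi, Probab. Theory Relat. Fields **180**, 1099 (2021).

[17] M. Aizenman and B. Simon, Commun. Math. Phys. **77**, 137 (1980).

[18] B. Ráth, Electron. Commun. Probab. **20**, no. 3 (2015).

[19] C.-E. Pfister, Commun. Math. Phys. **79**, 181 (1981).
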